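\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[round]{natbib}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{epigraph}
\usepackage{hyperref}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{claim}[proposition]{Claim}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{The Competitive Limit of Competing Mechanisms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent The competitive theory of selling mechanisms assumes that a seller in a large market cannot affect what buyers obtain elsewhere. Whether exact equilibria bear out its predictions, when values are private and mechanisms are unrestricted, has remained an open question. We show that they need not: any number of sellers can sustain the cartel outcome with dominant-strategy direct mechanisms. A vanishing perturbation reverses this answer. If each of $m$ sellers is independently committed to a plain second-price auction with probability $\eps$, then \emph{every} equilibrium loses at most a fraction $2/(\eps m)$ of the competitive surplus, whatever the mechanism space, the value distribution and the number of buyers. This rate is sharp, and $\eps m\to\infty$ is exactly the condition for a competitive limit.
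\end{abstract}

\noindent\textbf{\textit{JEL Classifications:}} C72; D44; D82; D83

\clearpage

\epigraph{People of the same trade seldom meet together, even for merriment and diversion, but the conversation ends in a conspiracy against the public, or in some contrivance to raise prices.}{Adam Smith\\ \textit{The Wealth of Nations}}

\section{Introduction}\label{intro}

Since \citet{mcafee}, models of competition in mechanisms have usually assumed that each seller treats the utility available to buyers in the rest of the market as fixed. The assumption delivers a sharp prediction: sellers hold auctions with reserve prices equal to cost, and the outcome is as efficient as uncoordinated search allows. It is justified on the ground that one seller among many is small. Yet a small seller is still visible. Buyers see what he posts, and their behavior carries the news to his rivals, whose mechanisms can react to it.

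Think of an online marketplace on which many merchants offer the same item. A merchant may use the platform's default auction, or he may design his own terms, with reserve prices, fees and rebates that depend on who turns up and what they bid. Suppose all merchants set high reserve prices, and all promise large rebates if their traffic looks unusual. One who cuts his price disturbs everyone's traffic and sets off the rebates. He must then match those rebates to keep any customers. Nothing in this story requires the number of merchants to be small.

We study the finite game behind the competitive theory. There are $m$ sellers with one unit each and $n$ buyers with private values. Sellers post arbitrary anonymous mechanisms, and each buyer, having seen them all, visits at most one seller. As is standard, buyers cannot coordinate, so they use a common strategy. That strategy may depend on the posted mechanisms in any way consistent with equilibrium. Our question is whether all equilibria of this game approach the competitive outcome as the market grows.

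In the game as just described, they do not. We show that the sellers can earn the full cartel profit in a market of any size. They need only direct mechanisms in which truthful bidding is dominant, and a deviator fails even if he gets to choose among the buyers' continuation equilibria.

Now suppose that each merchant, with a small probability $\eps$, simply leaves the default auction in place. We call such a seller \emph{committed}. Our main result is that every equilibrium then attains at least a fraction
\[1-\frac{2(1-\eps)}{\eps m}\]
of the competitive surplus. With ten thousand sellers, of whom one percent are committed on average, no equilibrium loses more than two percent. There is no assumption on the distribution of values, no common bound on transfers, and no continuity requirement on mechanisms or on buyers' behavior. Profits and buyers' utilities converge to their competitive levels as well. The \emph{share} of committed sellers may vanish, so long as their expected \emph{number} $\eps m$ grows. That condition is also necessary, and the rate $1/(\eps m)$ cannot be improved.

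The argument has two steps. First, buyers substitute between sellers until a plain auction attracts the most profitable clientele available at the prevailing utility levels. This happens whatever those levels are, so the auctioneer does not have to predict the market's reaction to him. Second, any seller can pass for a committed one. To deter this, the market must hold down the profits of committed sellers in situations that actually occur. By the first step it can do so only by leaving the surplus with buyers. The two steps give an exact comparison: equilibrium surplus is at least the expected competitive surplus of a market with $N/\eps$ sellers, where $N$ is the number who are committed.

The same reasoning applies when sellers have different, privately known costs, when committed sellers set only approximately the right reserve price, when sellers stock several goods, and when values are correlated.

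\subsection{Related Literature}

The competitive outcome comes from \citet{mcafee}. It was developed by \citet{peters97}, \citet{ps} and, for correlated values, \citet{peters01}, in each case with a large-market equilibrium concept or with limit payoffs. We take from this work the fact that an auction with reserve price equal to cost is a best response to fixed market utilities. Lemma \ref{residual} is a finite-market version of it.

The closest papers ask what happens to exact equilibria. \citet{bs} show that two auctioneers do not compete their reserve prices down to cost. \citet{hv} obtains reserve prices equal to cost in large finite markets when they are chosen from a grid, and \citet{virag10} proves that equilibrium reserve prices converge in distribution to cost without a grid. These papers confine sellers to second-price auctions. \citet{pai} lets them choose the allocation rule too, and finds that efficient mechanisms form an equilibrium in the limit. We know of no earlier convergence theorem for all equilibria with private values and unrestricted mechanisms. Ours uses a perturbation that those papers do not need, and Section \ref{benchmark} shows that at this level of generality the conclusion is false without one.

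More is known when buyers are identical. \citet{peters00} and \citet{gk} establish convergence for posted prices and wages. \citet{ce} find a continuum of equilibria when prices depend on turnout, and \citet{gero} studies a model in which such indeterminacy vanishes with market size. \citet{virag11} shows that entry fees allow any number of sellers to extract all surplus, and that bounds on fees restore the competitive hypothesis in large markets. His high-profit equilibria are the nearest antecedent of our cartel benchmark. With private values a deviator can also change the composition of his clientele, and the cartel outcome is inefficient.

That buyers can inform one principal about another's offer is the theme of \citet{ep}, and underlies the folk theorems of \citet{yamashita} and \citet{ptv}. \citet{acmp} show that such theorems need not carry over when each agent deals with only one principal. Our examples in Section \ref{tight} borrow Yamashita's device of messages that trigger a punishment.

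Finally, the idea that noise limits the influence of individuals in a large population is well established; see \citet{green}, \citet{flp} and \citet{ans}. \citet{swinkels} and \citet{filrs} use uncertainty about supply or participation to prove efficiency in large auctions whose rules are fixed. Committed types go back to \citet{kw} and \citet{mr}. In our setting the usual bound on influence would give a loss of order $(\eps m)^{-1/2}$. The comparison with a market of $N/\eps$ sellers is what yields the correct order.

Section \ref{model} sets up the game and Section \ref{benchmark} treats the case $\eps=0$. The main results are in Section \ref{analysis}, and Section \ref{extensions} extends them. Section \ref{conclusion} closes with some remarks on scope. Proofs omitted from the text are in the Appendix.

\section{Baseline Model}\label{model}

There are $m\ge2$ sellers and $n\ge2$ buyers, all risk neutral. Each seller has one unit of a common good, which is worthless to him. Each buyer wants one unit and privately knows her value. Values are drawn independently from an arbitrary distribution $F$ on $[0,1]$, and we write $G(v)=1-F(v)$.

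A \emph{mechanism} consists of a measurable message space and a measurable rule that treats buyers anonymously. Given the messages of those who visit, the rule assigns each visitor a payment and a probability of receiving the good. Payments may have either sign. They are bounded, but the bound may depend on the mechanism. The \emph{plain auction} $A$ is the second-price auction with no reserve price. Sellers choose from an arbitrary set of mechanisms $\mathcal M$ that contains $A$.

\subsection{Timing and Strategies}

\textbf{Stage 0:} Each seller is \emph{committed} with probability $\eps$ and \emph{free} otherwise, independently of everything else. Only he knows which. Let $\xi_j$ be the indicator that seller $j$ is committed, and let $N=\sum_j\xi_j$.

\medskip\noindent\textbf{Stage 1:} Sellers post mechanisms simultaneously. A committed seller posts $A$. A free seller posts any element of $\mathcal M$, possibly at random.

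\medskip\noindent\textbf{Stage 2:} Buyers see which mechanism each seller has posted. Each then stays out, earning zero, or visits one seller and sends a message. They move simultaneously.

\medskip
A \emph{continuation equilibrium} is a Bayesian Nash equilibrium of stage 2 in which all buyers use the same strategy and visitors to a plain auction bid their values. An \emph{equilibrium} consists of strategies for the free sellers and a continuation equilibrium for each profile of mechanisms, such that expected payoffs are well defined and no free seller gains by deviating. Sellers may use different strategies, and the selection of continuation equilibria may depend on their identities.

For our examples we need a large class of mechanisms in which continuation equilibria exist. Call a mechanism an \emph{auction} if a message consists of a bid and an element of a finite set, and bidding one's value is weakly dominant whichever element is sent. Call it \emph{simple} if it is an auction or has finitely many messages. Let $\mathcal S$ be the set of all simple mechanisms.

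\begin{claim}[Existence]\label{exist}
Every profile of simple mechanisms has a continuation equilibrium in which bids are truthful at all auctions. Hence an equilibrium exists whenever $\mathcal M$ is a finite subset of $\mathcal S$.
\end{claim}

Our bounds on surplus do not require mechanisms to be simple.

\subsection{Surplus and the Competitive Outcome}

Fix a continuation equilibrium. Seller $j$'s \emph{clientele} is the measure $\nu_j$ for which $\nu_j(B)$ is the probability that a given buyer visits $j$ and has a value in $B$. Its \emph{tail} is the function $v\mapsto\nu_j((v,1])$. For $y\in[0,1]$ put
\[s(y)=1-(1-y)^n,\qquad \rho(y)=s(y)-ys'(y),\qquad Q(y)=\frac{s'(y)}{n}=(1-y)^{n-1}.\]
Thus $s(y)$ and $\rho(y)$ are the probabilities of at least one and at least two successes in $n$ trials. If $\nu$ has tail $X$, the expected highest value among the visitors is
\[S(\nu)=\int_0^1s(X(v))\,dv.\]

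Let $\pi_j$ be seller $j$'s expected profit in the continuation equilibrium. Let $U(v)$ be the supremum of the payoffs available in it to a buyer with value $v$. The function $U$ is nonnegative, nondecreasing, convex and $1$-Lipschitz. Total surplus is
\begin{equation}\label{accounting}
W=\sum_j\pi_j+n\int U\,dF.
\end{equation}
These quantities depend on the posted mechanisms, and $\E$ denotes expectation over stages 0 and 1.

In the \emph{competitive outcome}, every seller posts $A$ and buyers choose among sellers uniformly. Payoffs are then
\[\pi^*=\int_0^1\rho\bigl(G(v)/m\bigr)\,dv,\qquad U^*(v)=\int_0^vQ\bigl(G(t)/m\bigr)\,dt.\]
Surplus is $W^*(m)$, where for any real number $\mu\ge1$ we define
\[W^*(\mu)=\mu\,S(F/\mu),\qquad\text{and}\qquad W^*(0)=0.\]
Since $s$ is increasing and concave and $\sum_j\nu_j\le F$, every continuation equilibrium has $W\le\sum_jS(\nu_j)\le W^*(m)$. So the competitive outcome is the best that uncoordinated buyers can achieve.

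\section{Benchmark: No Committed Sellers}\label{benchmark}

Let $\eps=0$. In this section, assume that $F$ has a continuous positive density $f$ and that $\psi(v)=v-G(v)/f(v)$ is strictly increasing. The monopoly reserve price $r$ solves $\psi(r)=0$. Let $\pi^C$ be a seller's profit when all sellers hold second-price auctions with reserve $r$ and buyers choose among them uniformly. This is the \emph{cartel outcome}: as the proof below confirms, no profile of mechanisms yields total profit above $m\pi^C$.

\begin{proposition}[Cartel equilibrium]\label{cartel}
For all $m\ge2$ and $n\ge3$ there is a direct mechanism $M^C$, in which truthful bidding is dominant, with the following properties.
\begin{enumerate}
\item If all sellers post $M^C$, there is a continuation equilibrium with the cartel allocation, in which each earns $\pi^C$.
\item If one seller switches to any other mechanism, he earns at most $\pi^C$ in every continuation equilibrium in which his rivals' visitors bid truthfully.
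\end{enumerate}
In particular, the cartel outcome is an equilibrium outcome when $\mathcal M=\mathcal S$.
\end{proposition}

The mechanism adds to the monopoly auction a side payment that depends only on the other buyers' behavior. The payment has mean zero when the seller's clientele is as expected. Its mean rises whenever the clientele changes in a way that lowers auction revenue. Total profit is already maximal, so a deviator can gain only at his rivals' expense, and in doing so he raises the utility that he must offer his own visitors.

The reserve price $r$ does not depend on $m$ or $n$. Market size alone therefore does not deliver the competitive outcome.

\section{Equilibrium Analysis with Committed Sellers}\label{analysis}

We return to an arbitrary $F$. Our main result is the following.

\begin{proposition}[Surplus in every equilibrium]\label{main}
Let $\eps\in(0,1]$. For all $m$, $n$, $F$ and $\mathcal M$, every equilibrium satisfies
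\[\E W\ \ge\ \E\,W^*(N/\eps)\ \ge\ \left(1-\frac{2(1-\eps)}{\eps m}\right)W^*(m).\]
\end{proposition}

The division of the surplus becomes competitive too.

\begin{proposition}[Competitive payoffs]\label{payoffs}
Take any sequence of markets with $n/m\to\lambda\in(0,\infty)$ and $\eps m\to\infty$, and any equilibrium of each. Then
\[\E\int|U-U^*|\,dF\to0\qquad\text{and}\qquad\frac1m\sum_j\E|\pi_j-\pi^*|\to0.\]
\end{proposition}

Section \ref{bound} proves Proposition \ref{main}. Section \ref{tight} shows that neither the condition $\eps m\to\infty$ nor the rate can be improved.

\subsection{The Surplus Bound}\label{bound}

Given a utility function $U$, define
\[\Pi(U)=\sup_\nu\left\{S(\nu)-n\int U\,d\nu\right\},\]
where $\nu$ ranges over measures on $[0,1]$ of mass at most one. This is what a seller would earn if he could pick any clientele, allocate efficiently, and leave each visitor exactly $U$. It lies in $[0,1]$. A seller's profit is the surplus he creates less his visitors' utility, so $\pi_j\le\Pi(U)$ whatever he posts.

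We will use the gap between $s$ and its tangent line,
\[D(x,y)=s(y)+s'(y)(x-y)-s(x)\ \ge\ 0.\]

\begin{lemma}\label{residual}
Suppose that seller $j$ posts $A$, and that his clientele in a continuation equilibrium has tail $Y$. Let $V(v)=\int_0^vQ(Y(t))\,dt$. Then $U\ge V$, and for every $\nu$ with tail $X$,
\begin{equation}\label{identity}
\pi_j+n\int U\,d\nu-S(\nu)=\int_0^1D(X(v),Y(v))\,dv+n\int(U-V)\,d\nu.
\end{equation}
Consequently $\pi_j=\Pi(U)$.
\end{lemma}

\begin{proof}
A visitor to $j$ faces no bid above $t$ with probability $Q(Y(t))$. So type $v$ earns $V(v)$ by bidding truthfully there. Hence $U\ge V$ everywhere, with equality $\nu_j$-almost everywhere. Revenue is the second-highest bid, so $\pi_j=\int_0^1\rho(Y)\,dv$. By Fubini's theorem, $n\int V\,d\nu=\int_0^1Xs'(Y)\,dv$. These two formulas give (\ref{identity}). Its right side is nonnegative for all $\nu$ and is zero for $\nu=\nu_j$.
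\end{proof}

The lemma holds regardless of what the other sellers post. We combine it with two observations.

\medskip\noindent\textbf{What sellers can secure:} Buyers see only the posted mechanisms, and rivals' choices are independent of $\xi_j$. So a free seller $j$ who posts $A$ expects $\E[\pi_j\mid\xi_j=1]$. In equilibrium he does at least this well. Averaging over his two types and using Lemma \ref{residual},
\[\E\pi_j\ \ge\ \E[\pi_j\mid\xi_j=1]=\E\left[\frac{\xi_j}{\eps}\,\Pi(U)\right].\]
The quantity $\Pi(U)$ is common to all sellers, so summing gives
\begin{equation}\label{secure}
\sum_j\E\pi_j\ \ge\ \E\left[\frac N\eps\,\Pi(U)\right].
\end{equation}

\medskip\noindent\textbf{What it takes to hold profits down:} Choose $\nu=F/\mu$ in the definition of $\Pi$ and multiply by $\mu$. For every $\mu\ge1$,
\begin{equation}\label{duality}
\mu\,\Pi(U)+n\int U\,dF\ \ge\ W^*(\mu).
\end{equation}
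This also holds for $\mu=0$, because $U\ge0$. Since (\ref{duality}) is valid for all these $\mu$ at once, we may choose $\mu$ after seeing who is committed.

\medskip
Take $\mu=N/\eps$, which is either zero or at least one. By (\ref{accounting}), (\ref{secure}) and (\ref{duality}),
\begin{equation}\label{chain}
\E W\ \ge\ \E\left[\frac N\eps\,\Pi(U)+n\int U\,dF\right]\ \ge\ \E\,W^*(N/\eps).
\end{equation}
This is the first inequality of Proposition \ref{main}. The second needs a bound on the curvature of $W^*$.

\begin{lemma}\label{curvature}
For $\mu=0$ and for all $\mu\ge1$,
\[W^*(\mu)\ \ge\ W^*(m)+(\mu-m)\,W^{*\prime}(m)-2\left(\frac\mu m-1\right)^2W^*(m).\]
\end{lemma}

The random variable $N/(\eps m)$ has mean one and variance $(1-\eps)/(\eps m)$. Put $\mu=N/\eps$ in Lemma \ref{curvature} and take expectations. The linear term vanishes, and Proposition \ref{main} follows. \qed

\subsection{Inefficient Equilibria}\label{tight}

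When $\eps m$ stays bounded, there is a nonvanishing chance that nobody is committed. Free sellers can collude in that event and behave competitively otherwise. A seller who posts $A$ then only ensures that the event does not occur.

\begin{proposition}[Exact threshold]\label{threshold}
Let $\mathcal M=\mathcal S$, and let $F$ have a continuous positive density. Take a sequence of markets with $m\to\infty$, $n/m\to\lambda\in(0,\infty)$ and $\eps\le\frac12$. Equilibria exist for all large $m$, and the infimum of $\E W/W^*(m)$ over equilibria tends to one if and only if $\eps m\to\infty$.
\end{proposition}

The loss in those equilibria decays exponentially in $\eps m$. Larger losses arise if the market turns less profitable whenever the number of plain auctions exceeds a cutoff near its mean. A seller is pivotal for this with probability of order $(\eps m)^{-1/2}$. Rivals are willing to deliver a punishment of the same order, because its cost to them, relative to posting $A$, is quadratic in its size. The product of the two supports a loss of order $1/(\eps m)$.

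\begin{proposition}[The rate is sharp]\label{sharp}
There is an absolute constant $c>0$ with the following property. Let $\mathcal M=\mathcal S$, $n=m\ge7$ and $\eps\le\frac12$, and let all values equal one. Then some equilibrium has
\[\E W\ \le\ \left(1-\frac{c}{\max\{1,\eps m\}}\right)W^*(m).\]
\end{proposition}

For $m\ge7$ and $0<\eps\le\frac12$, the worst relative loss over all $n$, $F$, $\mathcal M$ and all equilibria is therefore of order exactly $\min\{1,1/(\eps m)\}$.

\section{Extensions}\label{extensions}

The baseline model has identical sellers, a single good and independent values. The competitive limit for surplus survives when these are relaxed, although the bounds we prove are weaker.

\subsection{Different Costs and Imprecise Reserve Prices}

Let seller $j$ incur a privately known cost $c_j\in[0,1]$ when he sells. Costs are independent of each other, of values and of commitment, and their distributions may differ. A committed seller holds a second-price auction whose reserve price is a function of his cost and lies in $[c_j,c_j+\eta]$. These auctions belong to $\mathcal M$. Let $W^*(\mathbf c)$ be the largest surplus attainable by a planner who knows the costs and gives all buyers the same visiting strategy.

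\begin{proposition}\label{costs}
Let $\eps\in(0,1]$. In every equilibrium, the loss per seller satisfies
\[\frac1m\,\E\bigl[W^*(\mathbf c)-W\bigr]\ \le\ \eta+\frac12\sqrt{\frac{1-\eps}{\eps m}}.\]
\end{proposition}

No two sellers need have the same cost. The market cannot single one of them out, because a change in $U$ has a similar effect on auctioneers with similar costs.

\subsection{Several Goods and Correlated Values}

Return to zero costs, and let each seller hold one unit of each of the same $k$ goods. A buyer wants at most one good, and her type is a vector of values in $[0,1]^k$. Types are independent draws from $F_\omega$ conditional on an unobserved state $\omega$. A committed seller runs the Vickrey--Clarke--Groves (VCG) mechanism, at which buyers report truthfully.

Let $S(\nu)$ now be the expected value of the best assignment of a seller's goods to the visitors from clientele $\nu$. Let $W^*(\mu)=\mu\,\E_\omega S(F_\omega/\mu)$ for $\mu\ge1$, and $W^*(0)=0$.

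\begin{proposition}\label{goods}
No common visiting strategy yields more surplus than $W^*(m)$. For $\eps\in(0,1]$, every equilibrium satisfies
\[\E W\ \ge\ \E\,W^*(N/\eps)\ \ge\ \left(1-\frac12\sqrt{\frac{1-\eps}{\eps m}}\right)W^*(m).\]
\end{proposition}

The additional step is to show that $S$ remains concave. It does, because buyers are substitutes for one another in an assignment problem.

\section{Conclusion}\label{conclusion}

With unrestricted mechanisms, a large number of sellers is not enough to make a market competitive. It becomes enough once each seller has a small, independent chance of running a plain auction, provided that the expected number who do so is large. All equilibria are then nearly efficient and give nearly competitive payoffs, however elaborate the other sellers' mechanisms are. This gives a foundation for the competitive theory that does not rule out reactive mechanisms by assumption.

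Two assumptions mark the scope of the argument. Commitment must be uncertain: if the number of committed sellers were known, one more plain auction would reveal a deviation. And buyers must use a common strategy. If they can coordinate, they can avoid meeting at a plain auction, and Lemma \ref{residual} no longer applies. We have not determined what happens in that case.

\appendix
\section{Proofs}

We first record two bounds on $D$.

\begin{lemma}\label{gap}
For all $x,y\in[0,1]$,
\[\tfrac12\bigl(Q(x)-Q(y)\bigr)^2\ \le\ D(x,y)\ \le\ \tfrac12n^2(x-y)^2.\]
\end{lemma}

\begin{proof}
$D(x,y)$ is the integral of $|s'(t)-s'(y)|$ over the interval between $y$ and $x$. The integrand is $n^2$-Lipschitz. It equals $0$ at $t=y$, which gives the upper bound. It equals $h=n|Q(x)-Q(y)|$ at $t=x$, so its graph lies above a triangle of height $h$ and base $h/n^2$. This gives the lower bound.
\end{proof}

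We also use the fact that a random variable $Z$ with mean zero satisfies
\begin{equation}\label{half}
\E Z^+=\tfrac12\E|Z|\le\tfrac12\sqrt{\operatorname{Var}Z}.
\end{equation}

\subsection{Proof of Claim \ref{exist}}

The argument is that of \citet{mw}. Require bids at auctions to be truthful. Each buyer then has finitely many actions $a$, and a strategy is a family $\sigma_a\in L^\infty(F)$ of nonnegative functions summing to one. The set of strategies is convex and weak$^*$ compact.

The ex ante payoff from using $\sigma'$ when all others use $\sigma$ is a finite sum of terms
\[\int\phi(v_1,\dots,v_n)\,\sigma'_{a_1}(v_1)\,\sigma_{a_2}(v_2)\cdots\sigma_{a_n}(v_n)\,dF^{\otimes n},\]
with $\phi$ bounded and measurable. Such a term is jointly weak$^*$ continuous in $(\sigma',\sigma)$ when $\phi$ is a product of functions of one variable. Sums of such products are dense in $L^1$, so it is continuous in general. The payoff is also linear in $\sigma'$. By the Fan--Glicksberg theorem, some $\sigma$ is a best response to itself. Untruthful bids cannot improve on it, by dominance.

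If $\mathcal M$ is finite, select such a continuation equilibrium for each profile and apply Nash's theorem to the sellers' game. \qed

\subsection{Proof of Proposition \ref{cartel}}

Write $x=G/m$. A second-price auction with reserve $r$, whose clientele has tail $X$, earns
\[R(X)=r\,s(X(r))+\int_r^1\rho(X(v))\,dv.\]
Thus $\pi^C=R(x)$. Since $F$ has no atoms, $X(0)$ is the probability that a given buyer visits.

\medskip\noindent\textbf{Total profit.} Consider any continuation equilibrium of any profile, with tails $X_1,\dots,X_m$. Let $q(v)$ be the probability that type $v$ obtains a good. As in \citet{myerson}, the envelope theorem gives $U'=q$ almost everywhere, and integration by parts gives
\[\sum_j\pi_j=n\int\psi q\,dF-nU(0).\]
The first term is the expected sum of the winners' virtual values. It is at most $\sum_j\int_r^1s(X_j)\,d\psi$, and hence, by concavity, at most $m\int_r^1s(x)\,d\psi$. In the cartel outcome both bounds hold with equality and $U(0)=0$. Therefore
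\begin{equation}\label{total}
\sum_j\pi_j\le m\pi^C-nU(0).
\end{equation}

\medskip\noindent\textbf{The mechanism.} For bounded measurable functions $\delta,\delta'$ on $[0,1]$, define
\begin{align*}
\Lambda(\delta)&=-r\,s'(x(r))\,\delta(r)-\int_r^1\rho'(x(v))\,\delta(v)\,dv,\\
\langle\delta,\delta'\rangle&=\delta(0)\delta'(0)+\delta(r)\delta'(r)+\int_r^1\delta(v)\delta'(v)\,dv.
\end{align*}
Let $C=m^2n^2+4m^4(1+m^2n)$. For each buyer $l$, present or absent, put
\[e_l(v)=\ind\{l\text{ visits and bids above }v\}-x(v).\]
The mechanism $M^C$ runs the second-price auction with reserve $r$. In addition it pays each visitor $i$ the average of $m^2\Lambda(e_l)+C\langle e_l,e_{l'}\rangle$ over ordered pairs of distinct buyers $l,l'\ne i$. Such pairs exist because $n\ge3$. The payment is bounded and anonymous, and it does not depend on $i$'s bid. So truthful bidding is dominant.

If the clientele has tail $X$, the $e_l$ are independent with mean $\delta=X-x$. A visitor's expected side payment is therefore
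\[H(X)=m^2\Lambda(\delta)+C\langle\delta,\delta\rangle.\]
We have $H(x)=0$. So if all sellers post $M^C$, it is a continuation equilibrium for all types, including those below $r$, to choose a seller uniformly and bid truthfully. This proves part 1.

\medskip\noindent\textbf{Deviations.} We need two properties of $H$. Note that $\rho'(y)=n(n-1)y(1-y)^{n-2}$. Both $|s''|$ and $|\rho''|$ are at most $n^2$, so Taylor's theorem gives $R(x)-R(X)\le\Lambda(\delta)+n^2\langle\delta,\delta\rangle$. Hence
\begin{equation}\label{H1}
H(X)\ge m^2\bigl(R(x)-R(X)\bigr).
\end{equation}
Both $s'$ and $\rho'$ lie in $[0,n]$, so $|\Lambda(\delta)|\le n$. Hence
\begin{equation}\label{H2}
X(0)\ge\frac1m+\frac1{2m^2}\quad\Longrightarrow\quad H(X)\ge-m^2n+\frac{C}{4m^4}\ge1.
\end{equation}

Let seller 1 deviate. For $j\ge2$ we have $\pi_j=R(X_j)-nX_j(0)H(X_j)$ and $U(0)\ge\max\{0,H(X_j)\}$. Put $z=1-\sum_{j\ge2}X_j(0)$. By (\ref{total}) and (\ref{H1}),
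\[\pi_1\le\pi^C+\sum_{j\ge2}\bigl(R(x)-R(X_j)\bigr)-nzU(0)\le\pi^C+\left(\frac1m-nz\right)U(0).\]
If $z\ge1/(2m)$, this is at most $\pi^C$. Otherwise some rival has
\[X_j(0)>\frac{1-1/(2m)}{m-1}>\frac1m+\frac1{2m^2}.\]
Then $U\ge1$ by (\ref{H2}), so $\pi_1\le0$. This proves part 2. The final statement follows from Claim \ref{exist}. \qed

\subsection{Proof of Lemma \ref{curvature}}

Fix $v$, write $G=G(v)$, and let $g(t)=t\,s(G/t)$ for $t\ge1$, with $g(0)=0$. Put $\tau=\mu/m$. It suffices to show that
\[T:=g(m)+(\mu-m)g'(m)-g(\mu)\le2(\tau-1)^2g(m),\]
since the lemma then follows by integrating over $v$.

With $y=G/t$, we have $g'(t)=\rho(y)\ge0$ and $g''(t)=y^2s''(y)/t$. The quantity $y^2|s''(y)|$ is twice the probability of exactly two successes in $n$ trials, so it is at most $2s(y)$. Thus
\[|g''(t)|\le\frac{2s(G/t)}{t}=\frac{2g(t)}{t^2}.\]

\emph{Case 1: $\tau\ge1$.} On $[m,\mu]$ we have $|g''|\le2s(G/m)/m=2g(m)/m^2$. So $T\le(\tau-1)^2g(m)$.

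\emph{Case 2: $\frac12\le\tau<1$.} On $[\mu,m]$ we have $g\le g(m)$. So
\[T=\int_\mu^m(t-\mu)|g''(t)|\,dt\le2g(m)\bigl(-\ln\tau-(1-\tau)\bigr)=2g(m)\sum_{i\ge2}\frac{(1-\tau)^i}{i}.\]
The sum is at most $(1-\tau)^2/(2\tau)\le(1-\tau)^2$.

\emph{Case 3: $\tau<\frac12$.} Since $s$ is increasing, $g(\mu)\ge\tau g(m)$; this includes $\mu=0$. As $g'(m)\ge0$, we get $T\le(1-\tau)g(m)\le2(1-\tau)^2g(m)$. \qed

\subsection{Proof of Proposition \ref{payoffs}}

Write $\kappa=\eps m$, $\tau=N/\kappa$ and $\ell=n/m$. Define
\[\Delta=\Pi(U)+\ell\int U\,dF-S(F/m)\ \ge\ 0.\]
By (\ref{chain}) and $W\le W^*(m)$, we have $\E[\tau\Pi(U)+\ell\int U\,dF]\le S(F/m)$. Since $0\le\Pi\le1$, (\ref{half}) gives
\[\E\Delta\le\E[(1-\tau)\Pi(U)]\le\E(1-\tau)^+\le\frac1{2\sqrt\kappa}.\]

Let $I=\int|U-U^*|\,dF$. If $N\ge1$, apply (\ref{identity}) to a committed seller with $\nu=F/m$:
\[\Delta=\int_0^1D(G/m,Y)\,dv+\ell\int(U-V)\,dF.\]
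Both terms are nonnegative. By Lemma \ref{gap} and the Cauchy--Schwarz inequality,
\[\sup_v|V(v)-U^*(v)|\le\int_0^1|Q(Y)-Q(G/m)|\,dv\le\sqrt{2\Delta}.\]
Hence $I\le\sqrt{2\Delta}+\Delta/\ell$. If $N=0$, then $S(F/m)\le\ell$ gives $\int U\,dF\le\Delta/\ell+1$, so $I\le\Delta/\ell+2$. This event has probability at most $e^{-\kappa}$. Altogether,
\[\E I\le\kappa^{-1/4}+\frac1{2\ell\sqrt\kappa}+2e^{-\kappa}\to0.\]

For profits, $\pi^*=S(F/m)-\ell\int U^*\,dF$ implies $|\Pi(U)-\pi^*|\le\Delta+\ell I$. Also $\pi_j\le\Pi(U)$ for every $j$, so by (\ref{accounting}),
\[\frac1m\sum_j|\Pi(U)-\pi_j|=\Delta+\frac{W^*(m)-W}{m}.\]
By Proposition \ref{main} and $W^*(m)\le m$, the last term has expectation at most $2/\kappa$. The triangle inequality finishes the proof. \qed

\subsection{Proof of Proposition \ref{threshold}}

Sufficiency is Proposition \ref{main}. We construct an equilibrium for every large $m$, and show that its relative loss is bounded away from zero along any subsequence on which $\eps m$ is bounded.

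\medskip\noindent\textbf{The mechanism.} Choose $r>0$ such that $\psi(v)=v-G(v)/f(v)$ is negative on $[0,r]$. In the mechanism $M$, a visitor submits a bid and a flag in $\{0,1,2\}$. Her reserve price is $r$ if some \emph{other} visitor sends flag 1, and is zero otherwise. The highest bidder, with ties broken at random, wins if she meets her reserve price. She pays the larger of that price and the highest other bid. In addition, a visitor is paid $1$ if some other visitor sends flag 2. Truthful bidding is dominant, so $M$ is simple. A buyer's flag never affects her own payoff.

\medskip\noindent\textbf{Strategies.} Free sellers post $M$. Buyers bid truthfully and behave as follows.
\begin{enumerate}
\item If all sellers post $M$, they choose uniformly and send flag 1.
\item If all post $A$ or $M$, and at least one posts $A$, they choose uniformly and send flag 0.
\item At any other profile, they play a continuation equilibrium of the game in which visitors to $M$ must send flag 2. One exists by Claim \ref{exist}.
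\end{enumerate}
In the first two cases all sellers offer a buyer the same payoff. Since buyers are indifferent among flags, all three are continuation equilibria.

\medskip\noindent\textbf{Incentives.} Posting $A$ earns $\pi^*$. Posting $M$ earns $\pi^*$ in case 2, and at least $\pi^*$ in case 1. To see the latter, condition on the number of visitors. A lone visitor pays nothing, as under $A$. With two or more, revenue is the expected virtual value of the winner, counted as zero if there is no sale, and the reserve excludes only negative virtual values.

Suppose a seller posts anything else. If some rival is free, a buyer with value $v$ who visits that rival gets $v$ when alone and at least $1$ otherwise. So $U(v)\ge v$, and the deviator earns at most zero. His expected profit is thus at most $\eps^{m-1}\le2^{1-m}$. Since $\pi^*$ has a positive limit, we have an equilibrium for all large $m$.

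\medskip\noindent\textbf{Surplus.} If $\eps m$ is bounded, the probability $(1-\eps)^m$ of case 1 is bounded away from zero. In that case, with probability bounded away from zero, a given seller has exactly two visitors and both have values in $[r/2,r)$. He then fails to sell, and at least $r/2$ is lost relative to the competitive outcome. The expected loss is therefore at least a constant times $m$, while $W^*(m)\le m$. \qed

\subsection{Proof of Proposition \ref{sharp}}

Here $n=m$ and all values equal one. A plain auction that each buyer visits with probability $y$ gives a visitor $Q(y)$ and earns $\rho(y)$.

\medskip\noindent\textbf{Parameters.} Let $\bar\kappa=\max\{1,\eps m\}$. Let $L$ be the number of a given seller's rivals who are committed, let $L_0$ be a mode of $L$, and let $p=\Pr(L=L_0)$. By Chebyshev's inequality, $L$ is within $2\sqrt{\bar\kappa}$ of its mean with probability at least $\frac34$. That range contains at most $5\sqrt{\bar\kappa}$ integers. Hence, using $m\ge7$,
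\[p\ge\frac1{7\sqrt{\bar\kappa}},\qquad\eps^{m-1}\le2^{1-m}\le\frac1{14\sqrt m}\le\frac p2.\]
In particular $L_0<m-1$. Set
\[\beta=\frac p{96},\qquad d=\frac{p^2}{2304},\qquad y=\frac{1-\beta}m,\qquad\gamma=\rho(1/m)-\rho(y).\]
On $[y,1/m]$ we have $\rho'\ge\frac m2(1-\frac1m)^{m-1}\ge\frac m6$, so $\gamma\ge\beta/6$. Also $\rho(y)$ is at least the probability of exactly two successes, so $\rho(y)\ge(1-\beta)^2/(2e)\ge\frac16$.

For $L_0<i<m$, let $x_i=y+\beta/(m-i)$, and let $b_i\in[0,1]$ solve
\[Q(x_i)+b_i\bigl(1-Q(x_i)\bigr)=Q(y).\]

\medskip\noindent\textbf{The mechanism.} In $M$, a message is a number in the finite set consisting of $0$, $1$ and the $b_i$. A lone visitor gets the good for free. If there are two or more visitors, each is paid the largest number sent by another visitor. The good is then sold at price one to a random visitor with probability $1-d$, and is withheld with probability $d$.

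A buyer's message does not affect her own payoff. If each other buyer visits with probability $x$ and sends $b$, a visitor gets $Q(x)+b(1-Q(x))$. The surplus created is $s(x)-d\rho(x)$.

\medskip\noindent\textbf{Strategies.} Free sellers post $M$. Suppose that $i$ sellers post $A$ and the rest post $M$.
\begin{enumerate}
\item If $i\le L_0$ or $i=m$, buyers choose uniformly and send $0$. Then $A$ earns $\rho(y)+\gamma$, and $M$ earns at least $\rho(y)+\gamma-d$.
\item If $L_0<i<m$, buyers visit each $A$ with probability $y$ and each $M$ with probability $x_i$, and send $b_i$. These probabilities sum to one, and every seller offers utility $Q(y)$. Then $A$ earns $\rho(y)$. By Lemma \ref{gap}, $M$ earns at least
\[s(x_i)-x_is'(y)-d=\rho(y)-D(x_i,y)-d\ \ge\ \rho(y)-\frac{\beta^2m^2}{2(m-i)^2}-d.\]
\end{enumerate}
At any other profile, buyers play a continuation equilibrium in which visitors to $M$ send $1$. One exists by Claim \ref{exist}, applied with $M$ restricted to that message.

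\medskip\noindent\textbf{Incentives.} The variable $J=m-1-L$ is binomial with parameters $m-1$ and $1-\eps$, so
\[\E\frac1{(m-L)^2}\le\E\frac2{(J+1)(J+2)}\le\frac2{m(m+1)(1-\eps)^2}\le\frac8{m^2}.\]
A seller who posts $M$ faces $i=L$. He therefore expects at least
\[\rho(y)+\gamma\Pr(L\le L_0)-4\beta^2-d.\]
If he posts $A$, he faces $i=L+1$ and expects $\rho(y)+\gamma\Pr(L<L_0)+\gamma\eps^{m-1}$. The advantage of $M$ is at least
\[\gamma(p-\eps^{m-1})-4\beta^2-d\ \ge\ \frac{\beta p}{12}-4\beta^2-d=0.\]
If he posts anything else, any free rival offers buyers utility $1$, which leaves him at most zero. So he expects at most $\eps^{m-1}<\frac16$, less than from $A$. The strategies form an equilibrium.

\medskip\noindent\textbf{Surplus.} Without withholding, surplus would be at most $W^*(m)$. Each free seller is visited with probability at least $y$, so he withholds the good with probability at least $d/6$. The expected number of free sellers is at least $m/2$. Since $W^*(m)\le m$,
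\[\E W\le W^*(m)-\frac{dm}{12}\le\left(1-\frac d{12}\right)W^*(m).\]
Finally, $d\ge1/(49\cdot2304\,\bar\kappa)$. \qed

\subsection{Proof of Proposition \ref{costs}}

Fix a continuation equilibrium. For $t\in[0,1]$ and $\nu$ with tail $X$, let $S_t(\nu)=\int_t^1s(X(v))\,dv$. This is the largest surplus that a seller with cost $t$ can create from $\nu$. Let
\[\Pi_t=\sup_\nu\left\{S_t(\nu)-n\int U\,d\nu\right\},\]
and put $\Pi_t=0$ for $t>1$. The function $t\mapsto\Pi_t$ is nonincreasing and $1$-Lipschitz, and $\Pi_1=0$.

Consider a second-price auction with reserve $r\le1$ whose clientele has tail $Y$. It gives type $v$ the payoff $\int_r^{\max\{v,r\}}Q(Y(t))\,dt$, and its revenue is $r\Pr(\text{sale})+\int_r^1\rho(Y)\,dv$. The proof of Lemma \ref{residual}, with integrals starting at $r$, shows that the last integral equals $\Pi_r$. If $r>1$, profit and $\Pi_r$ are both zero. So a committed seller $j$, whose reserve is at least his cost, earns at least $\Pi_r\ge\Pi_{c_j}-\eta$.

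A free seller can imitate a committed seller with the same cost. Hence
\[\E\pi_j\ge\E\left[\frac{\xi_j}\eps\,\Pi_{c_j}\right]-\eta.\]
Next, applying the definition of $\Pi_{c_j}$ to the planner's clienteles gives $W^*(\mathbf c)\le\sum_j\Pi_{c_j}+n\int U\,dF$. Subtracting (\ref{accounting}),
\[\E\bigl[W^*(\mathbf c)-W\bigr]\le m\eta+\E\sum_j\left(1-\frac{\xi_j}\eps\right)\Pi_{c_j}.\]
Let $Z(t)=\sum_{j:c_j\le t}(1-\xi_j/\eps)$. Since $\Pi_c=\int_c^1(-\Pi'_t)\,dt$ and $0\le-\Pi'_t\le1$ almost everywhere,
\[\sum_j\left(1-\frac{\xi_j}\eps\right)\Pi_{c_j}=\int_0^1Z(t)(-\Pi'_t)\,dt\le\int_0^1Z(t)^+\,dt.\]
Each $Z(t)$ has mean zero and variance at most $m(1-\eps)/\eps$. The result follows from (\ref{half}). \qed

\subsection{Proof of Proposition \ref{goods}}

Let $w(\cdot)$ be the value of the best assignment of a seller's goods to a list of buyers. Represent an absent buyer by the zero vector, and let $\bar\nu$ be $\nu$ with its missing mass placed at zero. Then $S(\nu)=\int w\,d\bar\nu^{\otimes n}$. A buyer of type $\theta$ who visits a VCG seller with clientele $\nu$ gets her expected marginal contribution,
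\[u(\theta;\nu)=\int\bigl[w(\theta,\theta_2,\dots,\theta_n)-w(\theta_2,\dots,\theta_n)\bigr]\,d\bar\nu^{\otimes(n-1)}\ \ge\ 0.\]

\begin{lemma}\label{concave}
$S$ is concave, and $S(\nu')\le S(\nu)+n\int u(\theta;\nu)\,d(\nu'-\nu)$ for all $\nu,\nu'$.
\end{lemma}

The proof rests on a known property of gross substitutes \citep{rgp}, inequality (\ref{ultra}) below, which we verify directly. \citet{dry} prove a related concavity result for Poisson sampling.

\begin{proof}
Fix a list $R$ of $n-2$ buyers, and define
\[K(a,b)=w(R,a)+w(R,b)-w(R,a,b)-w(R).\]
We claim that for any three further buyers, whose types may coincide,
\begin{equation}\label{ultra}
K(a,b)\ge\min\{K(a,c),K(b,c)\}.
\end{equation}
Superimpose an optimal matching $M_1$ for $(R,a,b)$ and an optimal matching $M_2$ for $(R,c)$. The component of $a$ is an alternating path starting at $a$, possibly with no edges. It reaches each later buyer through an edge of $M_2$, so it does not contain $b$. Thus $c$ lies outside the component of $a$ or outside that of $b$; say the former. Exchanging the two matchings on the component of $a$ produces matchings for $(R,b)$ and $(R,a,c)$ with the same total value. So
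\[w(R,a,b)+w(R,c)\le w(R,b)+w(R,a,c),\]
which says that $K(a,b)\ge K(a,c)$. This proves (\ref{ultra}). Taking $c=0$ shows that $K\ge0$.

By (\ref{ultra}), for each $t\ge0$ the relation $K(a,b)>t$ is symmetric and transitive. On any finite set of types, its indicator matrix therefore consists of diagonal blocks of ones, with zeros elsewhere, and is positive semidefinite. So is $K=\int_0^\infty\ind\{K>t\}\,dt$. Since $K$ is continuous, $\iint K\,d\delta\,d\delta\ge0$ for every finite signed measure $\delta$.

Now let $\delta=\bar\nu'-\bar\nu$, which has total mass zero. Along the segment from $\nu$ to $\nu'$, the second derivative of $S$ is $n(n-1)$ times an average over $R$ of
\[\iint w(R,a,b)\,d\delta(a)\,d\delta(b)=-\iint K\,d\delta\,d\delta\le0.\]
The first derivative at $\nu$ is $n\int u(\theta;\nu)\,d(\nu'-\nu)$, because $u(0;\nu)=0$.
\end{proof}

The function $S$ is increasing and concave, so $\sum_jS(\nu_{j,\omega})\le mS(F_\omega/m)$ for any clienteles that are feasible in state $\omega$. This proves the first statement of the proposition.

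Fix a continuation equilibrium, and let $B\ge0$ be the buyers' total ex ante payoff. Suppose that seller $j$ runs VCG and has clientele $\nu_\omega$ in state $\omega$. Then
\[\pi_j=\E_\omega\left[S(\nu_\omega)-n\int u(\theta;\nu_\omega)\,d\nu_\omega\right],\qquad B\ge n\,\E_\omega\int u(\theta;\nu_\omega)\,dF_\omega.\]
The inequality holds because a buyer could always visit $j$ and report truthfully. Lemma \ref{concave}, with $\nu'=F_\omega/\mu$, now gives $\mu\pi_j+B\ge W^*(\mu)$ for all $\mu\ge1$. Take $\mu=N/\eps$ and average over the committed sellers:
\[\frac1\eps\sum_j\xi_j\pi_j+B\ge W^*(N/\eps).\]
This also holds when $N=0$. As in Section \ref{bound}, $\E\pi_j\ge\E[\xi_j\pi_j]/\eps$, so $\E W\ge\E\,W^*(N/\eps)$.

Finally, concavity and $S(0)=0$ make $W^*(\mu)$ nondecreasing, and monotonicity of $S$ makes $W^*(\mu)/\mu$ nonincreasing. Hence $W^*(\mu)\ge\min\{1,\mu/m\}\,W^*(m)$. Applying (\ref{half}) to $1-N/(\eps m)$ gives the stated bound. \qed

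\end{document}
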